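\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\Dosc}{D_{\ee,osc}}
\newcommand{\DS}{D_{\ee,S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal convergence exponents for the weak solutions of the strongly stratified Boussinesq system}
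\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Leray solutions of the strongly stratified Boussinesq system in $\R^3$ when the Froude number $\ee$ goes to zero. The initial data are the sum of a bounded family in $L^2$ and of a vertical temperature profile. Charve proved that the oscillating part of the solution is $O(\ee^k)$ in $L^2_TL^q$, $2<q<6$, for some small $k>0$. We show that the best exponent is
$$
k_q=\min\Big\{\frac14\Big(1-\frac2q\Big),\ \frac15\Big(\frac6q-1\Big)\Big\},
$$
for every such $q$ and all positive viscosities and diffusivities.

The upper bound comes from Strichartz estimates on time intervals whose length depends on the frequency. The first value in the minimum is attained by a wave packet. The second one is a nonlinear effect: it is attained, up to a logarithm, by a concentrated vortex at large Reynolds number, which we prove to persist almost until the viscous time.

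We also obtain a quantitative estimate for the stratified part, global in space and uniform over time intervals of unit length, and convergence along subsequences when the limit data are only in $L^2$.
\end{abstract}

\section{Introduction}

\subsection{The strongly stratified Boussinesq system}

A viscous fluid with a strong stable stratification and no rotation is described, on $\R_+\times\R^3$, by
\begin{equation}
\begin{cases}
\d_tU_\ee+v_\ee\cdot\n U_\ee-LU_\ee+\frac1\ee\cB U_\ee=\frac1\ee(-\n\Phi_\ee,0),\\
\div v_\ee=0,\\
U_{\ee|t=0}=V_{0,\ee}(x)+(0,0,0,\tth_{0,\ee}(x_3)).
\end{cases}
\label{S}\tag{$S_\ee$}
\end{equation}
The first three components of $U_\ee$ form the velocity $v_\ee$, the fourth one is the potential temperature, and $\ee\in]0,1]$ is the Froude number. Given a viscosity $\nu>0$ and a thermal diffusivity $\nu'>0$, we have set
$$
Lf=(\nu\D f^1,\nu\D f^2,\nu\D f^3,\nu'\D f^4),\qquad \cB f=(0,0,f^4,-f^3).
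$$

\textbf{Notation:} We write $x_h=(x_1,x_2)$ and $f^h=(f^1,f^2)$; the operators $\n_h$, $\div_h$, $\D_h$ act on $x_h$. The canonical basis of $\R^4$ is $(e_1,\dots,e_4)$ and $\nu_0=\min(\nu,\nu')$. The divergence and the Leray projector $\bP$ act on the first three components, and $\div(v\otimes f)=\sum_{i=1}^3\d_i(v^if)$. We denote by $\bP_h=I_d-\n_h\D_h^{-1}\div_h$ the two-dimensional Leray projector, acting at fixed $x_3$. As in \cite{C1}, the \emph{stratified} and \emph{oscillating} parts of $f$ are
$$
f_S=\bP_2f=(\bP_hf^h,0,0),\qquad f_{osc}=f-\bP_2f.
$$
We abbreviate $L^p(\R_+;Z)$ to $L^pZ$ and $L^p([0,T];Z)$ to $L^p_TZ$. Finally, $\cE$ is the space of weakly continuous functions $f:\R_+\to L^2(\R^3)$ such that
$$
\|f\|_\cE=\|f\|_{L^\infty L^2}+\|\n f\|_{L^2L^2}<\infty.
$$

\subsection{Survey of known results}

For $\nu=\nu'=0$, the limit $\ee\to0$ was studied by Widmayer \cite{W} and Takada \cite{T}. Lee and Takada \cite{LT} proved the dispersive estimate for the linear waves, and global existence results when $\nu=\nu'$; another approach to the linear estimates is due to Gentil and Tabary \cite{GT}. Following the strategy of Chemin, Desjardins, Gallagher and Grenier for rotating fluids \cite{CDGG}, Scrobogna \cite{S} showed that strong solutions converge to the solution of
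\begin{equation}
\d_t\tv-\nu\D\tv+\bP_h\div_h(\tv\otimes\tv)=0,\qquad\div_h\tv=0,\qquad\tv_{|t=0}=\tv_0,
\label{lim}
\end{equation}
where $\tv:\R_+\times\R^3\to\R^2$.

The profile $\tth_{0,\ee}$ was introduced by Charve \cite{C1}, whose convergence theorem for weak solutions is our starting point. Let $\tth_\ee=e^{\nu't\d_3^2}\tth_{0,\ee}$ and
$$
V_\ee=U_\ee-\tth_\ee e_4,\qquad D_\ee=V_\ee-(\tv,0,0),\qquad\eta_\ee=\|\bP_hV_{0,\ee}^h-\tv_0\|_{L^2}.
$$
Note that $\Dosc=V_{\ee,osc}$ does not involve $\tv$. It is assumed in \cite{C1} that $V_{0,\ee}$ is bounded in $L^2$, that $\tth_{0,\ee}$ is bounded and converges in $\dot B^{-1/2}_{2,1}(\R)$, and that $\eta_\ee\to0$ for some $\tv_0\in H^{1/2+\delta}$, $\delta>0$. The conclusions are the following, for $2<q<6$.
\begin{itemize}
\item The stratified part $\DS$ tends to zero in $L^2_{loc}(\R_+;L^q_{loc})$, with no rate.
\item For $T<\infty$ and small $\ee$, $\|\Dosc\|_{L^2_TL^q}\le C_T\,\ee^{K(q)/640}$, where
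$$
K(q)=\frac{\min(\frac6q-1,1-\frac2q)^2}{\frac6q-1}.
$$
\item If $\nu=\nu'$, then $640$ can be replaced by $544$, and $\Dosc=O(\ee^{3/16})$ in the space $\widetilde L^{4/3}\dot B^0_{8,2}+\widetilde L^1\dot B^0_{8,2}$.
\end{itemize}
The companion paper \cite{C2} gives power rates for the whole error for strong solutions, whose data are controlled in $\dot H^{1/2+\delta}$. These results do not apply to bounded families in $L^2$. For such families we know of no improvement on \cite{C1}, and of no lower bound.

\subsection{Statement of the results}

Here are simplified statements; the complete ones are Theorems \ref{ThOsc}, \ref{ThS} and \ref{ThOpt}. Leray solutions are defined in Section \ref{SecWeak}. For $2<q<6$ let
$$
k_q=\min\Big\{\frac14\Big(1-\frac2q\Big),\frac15\Big(\frac6q-1\Big)\Big\}
=\begin{cases}\frac14(1-\frac2q)&\text{if }q\le\frac{34}9,\\[1mm]\frac15(\frac6q-1)&\text{if }q\ge\frac{34}9.\end{cases}
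$$

\begin{thm}[Convergence]\label{Th1}
Let $\nu,\nu'>0$ and $2<q<6$. Assume that $V_{0,\ee}$ is divergence-free and bounded in $L^2(\R^3)$, and that $\tth_{0,\ee}$ is bounded in $\dot B^{-1}_{\infty,2}(\R)$. Any corresponding family of Leray solutions has the following properties.
\begin{enumerate}
\item For all $T<\infty$ and $\ee\in]0,1]$,
$$
\|\Dosc\|_{L^2_TL^q}\le C_T\,\ee^{k_q}.
$$
If $q\ge4$, this also holds for $T=\infty$.
\item If $\tv_0\in H^{1/2}$ and $\div_h\tv_0=0$, then for $\ee\le\frac12$,
$$
\sup_{t\ge0}\|D_\ee\|_{L^2([t,t+1];L^q(\R^3))}\le C\Big(\eta_\ee+\frac1{|\log\ee|}\Big)^{\frac3q-\frac12}.
$$
\item If $\tv_0$ is only in $L^2$ and $\eta_\ee\to0$, then every sequence $\ee_n\to0$ has a subsequence along which $D_\ee\to0$ in $L^2_TL^q(\R^3)$ for all $T<\infty$, for some solution $\tv\in\cE$ of \eqref{lim}.
\end{enumerate}
\end{thm}

\begin{thm}[Optimality]\label{Th2}
Let $\nu,\nu'>0$ and $2<q<6$. There is a family of Leray solutions with Schwartz data satisfying the assumptions of \cite{C1}, with $\tv_0=0$ and $\tth_{0,\ee}=0$, such that
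$$
\lim_{\ee\to0}\frac{\log\|\Dosc\|_{L^2([0,1];L^q)}}{\log\ee}=k_q.
$$
Moreover, when $q<4$ the first estimate of Theorem \ref{Th1} fails for $T=\infty$.
\end{thm}

Since $\dot B^{-1/2}_{2,1}(\R)\hookrightarrow\dot B^{-1}_{\infty,1}(\R)\hookrightarrow\dot B^{-1}_{\infty,2}(\R)$, our assumptions are weaker than those of \cite{C1}. We always have $k_q\ge K(q)/5$. For instance, in $L^2L^4$ the local-in-time rate $\ee^{1/1280}$ becomes the global-in-time rate $\ee^{1/10}$. We will also see that the rate $\ee^{3/16}$ quoted above holds without the condition $\nu=\nu'$, and is optimal.

\begin{rem}
For the linearized system, the factor $\frac15$ in $k_q$ can be replaced by $\frac14$ (Remark \ref{RemLin}). So for $q>34/9$ Leray solutions can converge strictly more slowly than all linear waves with bounded energy. Informally, the reason is that a flow of unit energy concentrated at scale $1/\lambda$ turns over in time $\lambda^{-5/2}$. This is the period $\ee$ of the waves when $\lambda=\ee^{-2/5}$. A vortex of that size balances its centrifugal force by a temperature anomaly as large as its velocity, and this anomaly does not disperse.
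\end{rem}

\begin{rem}
Two questions are left open. For $q>34/9$, our upper and lower bounds on $\Dosc$ differ by a factor $|\log\ee|^2$ (for $q\le34/9$ they agree up to a constant). We also do not know whether the logarithm in the estimate of the stratified part is necessary.
\end{rem}

\subsection{Relation with the classical Boussinesq system}

As explained in \cite{C1}, the velocity $v_\ee$ and the density $\rho_\ee=-\ee^{-2}x_3+\ee^{-1}U_\ee^4$ solve
$$
\d_tv+v\cdot\n v-\nu\D v+\rho e_3=-\n P,\qquad\d_t\rho+v\cdot\n\rho-\nu'\D\rho=0,\qquad\div v=0.
$$
Theorem \ref{Th1} therefore gives the expansion $\rho_\ee=-\ee^{-2}x_3+\ee^{-1}\tth_\ee+O(\ee^{k_q-1})$, with a remainder measured in $L^2_TL^q$. The fact that $\rho_\ee$ is transported and diffused will be essential for the lower bound.

\subsection{Outline of the article}

Section \ref{SecLim} is devoted to the limit system and to a stability estimate obtained layer by layer. Weak solutions are defined in Section \ref{SecWeak}. The convergence results are proved in Section \ref{SecCV}, and the lower bounds in Section \ref{SecOpt}.

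The two main tools are in the appendices. Appendix 1 contains the Strichartz estimates. The idea of using them on frequency-dependent time intervals is borrowed from Bahouri and Chemin \cite{BC}, Burq, G\'erard and Tzvetkov \cite{BGT}, and Koch and Tzvetkov \cite{KT}. Appendix 2 proves the persistence of the vortex. It adapts to viscous weak solutions the energy--Casimir method of Fj\o rtoft and Arnold \cite{A}; for inviscid symmetric stratified flows, see \cite{CSV,TH}.

\section{The limit system}\label{SecLim}

\subsection{The stratified/oscillating structure}

Since $\tth_\ee e_3$ is a gradient, \eqref{S} can be written as the following system for $V=V_\ee=(v,\theta)$. We omit the index $\ee$ when no confusion is possible.
\begin{equation}
\d_tV-LV+\frac1\ee\bP\cB V=-\bP\div(v\otimes V)-\div(\tth v)\,e_4,\qquad\div v=0.
\label{eqV}
\end{equation}
Write $V=(u,0,0)+W$, with $u=\bP_hv^h$ and $W=V_{osc}=(w,\theta)$. The projector $\bP_2$ commutes with $L$, and $\bP_2\bP=\bP\bP_2=\bP_2$, $\bP_2\cB=\cB\bP_2=0$. Hence
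\begin{gather}
\d_tu-\nu\D u+\bP_h\div(v\otimes v^h)=0,\label{equ}\\
\d_tW+\frac1\ee\bP\cB W=F\overset{def}{=}LW-(\bP-\bP_2)\div(v\otimes V)-\div(\tth v)\,e_4.\label{eqW}
\end{gather}

\subsection{Study of the limit system}

The next result is proved in \cite{S} for $H^1$ data and in \cite{C1} for $H^{1/2+\delta}$ data.

\begin{prop}\label{PropLim}
If $\tv_0\in H^{1/2}$ and $\div_h\tv_0=0$, then \eqref{lim} has a global solution $\tv\in\cE\cap C(\R_+;L^2)\cap L^4\dot H^1$, which belongs to $C^1(]0,\infty[;H^k)$ for all $k$.
\end{prop}

\noindent\textbf{Proof:} As $\bP_h$ is bounded on all Sobolev spaces, the Fujita--Kato argument (see \cite[Chapter 5]{BCD}) applies. It gives a local solution in $C([0,t_0];H^{1/2})\cap L^4_{t_0}\dot H^1$, smooth for $t>0$, which can be continued as long as its $H^1$ norm stays bounded. The energy equality bounds it in $\cE$. The vorticity $\widetilde\omega=\d_1\tv^2-\d_2\tv^1$ solves $\d_t\widetilde\omega+\tv\cdot\n_h\widetilde\omega=\nu\D\widetilde\omega$, so $\|\n_h\tv\|_{L^2}=\|\widetilde\omega\|_{L^2}$ is nonincreasing. For $t\ge t_0$ we get
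$$
\frac12\frac d{dt}\|\n\tv\|_{L^2}^2+\nu\|\n^2\tv\|_{L^2}^2\le\|\n_h\tv\|_{L^2}\|\n\tv\|_{L^4}^2\le\nu\|\n^2\tv\|_{L^2}^2+C\|\widetilde\omega(t_0)\|_{L^2}^4\|\n\tv\|_{L^2}^2.
$$
The last term is integrable in time. Thus the solution is global, and $\|\n\tv\|_{L^2}$ belongs to $L^2\cap L^\infty([t_0,\infty[)$. $\blacksquare$

\medskip
We want to compare $u$ with $\tv$, although no energy inequality is available for $u$ alone. For $s>0$ we write $f_s=e^{s\D}f$. Given a divergence-free $v\in\cE$, decomposed as $v=(u,0)+w$ with $u=\bP_hv^h$, let
$$
R_s=\div\big((v\otimes v^h)_s-v_s\otimes v_s^h\big),\qquad R'_s=w_s\cdot\n v_s^h+u_s\cdot\n_hw_s^h.
$$
We measure the commutator $R_s$ in $X=L^1(\R_{x_3};L^2(\R^2_{x_h}))$. Commutators of this type come from \cite{CET}, and their treatment by the heat flow from \cite{IO}.

\begin{lem}\label{LemComm}
We have $\displaystyle\int_0^\infty\|R_s\|_{L^1X}\frac{ds}s\le C\|\n v\|_{L^2L^2}^2$.
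\end{lem}

\noindent\textbf{Proof:} Fix the time. Differentiating $e^{(s-s')\D}(f_{s'}g_{s'})$ with respect to $s'$ gives
$$
(fg)_s-f_sg_s=2\int_0^se^{(s-s')\D}(\n f_{s'}\cdot\n g_{s'})\,ds'.
$$
The kernel of $\n e^{s\D}$ has $L^1$ norm $Cs^{-1/2}$. The embedding $\dot H^{1/2}(\R^2)\hookrightarrow L^4(\R^2)$ implies $\|fg\|_X\le C\|f\|_{\dot H^{1/2}}\|g\|_{\dot H^{1/2}}$. Therefore
$$
\|R_s\|_X\le C\int_0^s(s-s')^{-\frac12}\|v_{s'}\|_{\dot H^{3/2}}^2\,ds'.
$$
Since $\int_{s'}^\infty(s-s')^{-1/2}s^{-1}ds=\pi/\sqrt{s'}$, we obtain
$$
\int_0^\infty\|R_s\|_X\frac{ds}s\le C\int_{\R^3}\int_0^\infty e^{-2s'|\xi|^2}|\xi|^3|\widehat v(\xi)|^2\frac{ds'}{\sqrt{s'}}\,d\xi\le C\|\n v\|_{L^2}^2.
$$
It remains to integrate in time. $\blacksquare$

\begin{prop}\label{PropStab}
Let $\tv$ be as in Proposition \ref{PropLim}. Let $v\in\cE$ be divergence-free, and assume that $u=\bP_hv^h$ solves \eqref{equ}. For any $s>0$ and any interval $I\subset\R_+$ of length $1$,
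$$
\|u_s-\tv\|_{L^2(I;L^2)}\le C\big(\|u_s(0)-\tv_0\|_{L^2}+\|R_s\|_{L^1X}+\|R'_s\|_{L^1L^2}\big),
$$
where $C$ only depends on $\nu$ and $\|\tv\|_{L^4\dot H^1}$.
\end{prop}

\noindent\textbf{Proof:} The function $d=u_s-\tv$ belongs to $C(\R_+;L^2)$ and is locally Lipschitz from $]0,\infty[$ to every $H^k$. It satisfies $\div_hd=0$ and
$$
\d_td-\nu\D d=-\bP_h\big(u_s\cdot\n_hd+d\cdot\n_h\tv+R_s+R_s'\big).
$$
Let $(\cdot,\cdot)_h$ and $|\cdot|_h$ be the inner product and norm of $L^2(\R^2_{x_h})$. For almost every $(t,x_3)$,
$$
(d,(\d_t-\nu\d_3^2)d)_h=-\nu|\n_hd|_h^2+(d\cdot\n_hd,\tv)_h-(R_s+R_s',d)_h.
$$
We have $\sup_{x_3}\|\tv\|_{L^4(\R^2)}^4\le4\|\tv\|_{L^6}^3\|\d_3\tv\|_{L^2}\le C\|\n\tv\|_{L^2}^4$. So Ladyzhenskaya's inequality gives
$$
|(d\cdot\n_hd,\tv)_h|\le C\|\n\tv\|_{L^2}|d|_h^{\frac12}|\n_hd|_h^{\frac32}\le\nu|\n_hd|_h^2+N(t)|d|_h^2,
$$
with $N=C\|\n\tv\|_{L^2}^4\in L^1(\R_+)$. For $m=(\delta^2+|d|_h^2)^{1/2}$ we have $m\d_tm=(d,\d_td)_h$ and, by the Cauchy--Schwarz inequality, $m\d_3^2m\ge(d,\d_3^2d)_h$. Dividing by $m$ and letting $\delta\to0$, we find that
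$$
(\d_t-\nu\d_3^2)|d|_h\le N(t)|d|_h+|R_s|_h+|R_s'|_h
$$
in the sense of distributions. The one-dimensional heat flow preserves positivity, contracts $L^2$, and maps $L^1$ to $L^2$ with norm $Ct^{-1/4}$. By comparison,
$$
\|d(t)\|_{L^2}\le e^{\|N\|_{L^1}}\Big(\|d(0)\|_{L^2}+C\int_0^t(t-t')^{-\frac14}\|R_s(t')\|_Xdt'+\|R_s'\|_{L^1L^2}\Big).
$$
We conclude by Minkowski's inequality, since $\int_I|t-t'|^{-1/2}dt\le4$ for all $t'$. $\blacksquare$

\begin{cor}\label{CorUniq}
If $\tv_0\in H^{1/2}$, the solution of \eqref{lim} is unique in $\cE$. In particular, a solution in $\cE$ with zero initial data vanishes.
\end{cor}

\noindent\textbf{Proof:} Let $u\in\cE$ be a solution. We apply Proposition \ref{PropStab} to $v=(u,0)$, for which $R_s'=0$. By Lemma \ref{LemComm}, $\|R_s\|_{L^1X}\to0$ along some sequence $s\to0$. Hence $u=\tv$. $\blacksquare$

\section{Global weak solutions}\label{SecWeak}

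The characterization of Besov spaces by the heat flow \cite[Theorem 2.34]{BCD} gives
\begin{equation}
\|\tth_\ee\|_{L^2L^\infty}\le C\|\tth_{0,\ee}\|_{\dot B^{-1}_{\infty,2}},\qquad\|\d_3\tth_\ee\|_{L^1L^\infty}\le C\|\tth_{0,\ee}\|_{\dot B^{-1}_{\infty,1}}.
\label{heat}
\end{equation}

\begin{defi}
A \emph{weak solution} is a field $V\in\cE$ which solves \eqref{eqV} in the sense of distributions. It is a \emph{Leray solution} if in addition, for all $t\ge0$,
\begin{equation}
\|V(t)\|_{L^2}^2+\nu_0\int_0^t\|\n V\|_{L^2}^2dt'\le\|V(0)\|_{L^2}^2\exp\Big(\frac1{\nu'}\int_0^t\|\tth\|_{L^\infty}^2dt'\Big).
\label{energy}
\end{equation}
It is \emph{axisymmetric} if $v(t,Qx)=Qv(t,x)$ and $\theta(t,Qx)=\theta(t,x)$ for every rotation $Q$ about the vertical axis.
\end{defi}

Leray solutions exist for all divergence-free $V_{0,\ee}\in L^2$ and all $\tth_{0,\ee}\in\dot B^{-1}_{\infty,2}$. They are given by the usual Friedrichs scheme, as in \cite[Section 3]{C1}. Indeed, the term containing $\tth$ is linear in $V$ and bounded in $L^2\dot H^{-1}$, and the approximations satisfy \eqref{energy} because
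$$
2\Big|\int\tth\,v\cdot\n\theta\,dx\Big|\le\nu'\|\n\theta\|_{L^2}^2+\frac1{\nu'}\|\tth\|_{L^\infty}^2\|v\|_{L^2}^2.
$$
Frequency truncation on balls commutes with rotations. So the scheme produces axisymmetric solutions from axisymmetric data.

Our upper bounds hold for any weak solution such that
\begin{equation}
\|V_\ee\|_\cE+\|\tth_\ee\|_{L^2L^\infty}\le E.
\label{H}\tag{$H_E$}
\end{equation}
By \eqref{heat} and \eqref{energy}, the solutions in Theorem \ref{Th1} satisfy \eqref{H} with $E$ independent of $\ee$. So do the solutions considered in \cite{C1}.

\section{Convergence of $D_\ee$}\label{SecCV}

From now on we use the notation
$$
a=\frac12-\frac1q,\qquad\gamma=\frac2p+\frac3q-\frac32=\frac2p-3a.
$$
We call $(p,q)$ \emph{admissible} if $p\ge2$, $q>2$ and $\gamma>0$. For $p=2$ this means $2<q<6$, and then $k_q=\min(\frac a2,\frac{2\gamma}5)$. Theorem \ref{Th1} follows from the next two results.

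\begin{thm}[Oscillating part]\label{ThOsc}
Let $(p,q)$ be admissible. There is $C=C(\nu,\nu',p,q,E)$ such that for any $\ee\in]0,1]$, any weak solution satisfying \eqref{H} and any interval $I\subset\R_+$ of length $T\ge1$,
\begin{equation}
\|\Dosc\|_{L^p(I;L^q)}\le C\Big(\ee^{\frac a2}\,T^{\max(0,\frac1p-2a)}+\ee^{\frac{2\gamma}5}\Big).
\label{main}
\end{equation}
In particular one can take $I=\R_+$ when $\frac1p+\frac2q\le1$. If in addition $\|\tth_{0,\ee}\|_{\dot B^{-1}_{\infty,1}}\le E$, then
\begin{equation}
\|\Dosc\|_{\widetilde L^{4/3}\dot B^0_{8,2}+\widetilde L^1\dot B^0_{8,2}}\le C\ee^{\frac3{16}}.
\label{besov}
\end{equation}
\end{thm}

\begin{thm}[Stratified part]\label{ThS}
Let $(V_\ee)$ be a family of weak solutions satisfying \eqref{H}, and let $\tv_0\in L^2$ with $\div_h\tv_0=0$.
\begin{enumerate}
\item Assume that $\tv_0\in H^{1/2}$, and let $(p,q)$ be admissible or equal to $(2,2)$. There is $C=C(\nu,\nu',E,\tv_0)$ such that for $\ee\le\frac12$,
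$$
\sup_{t\ge0}\|\DS\|_{L^p([t,t+1];L^q)}\le C\Big(\eta_\ee+\frac1{|\log\ee|}\Big)^\gamma.
$$
\item Assume that $\eta_\ee\to0$. For every sequence $\ee_n\to0$ there are a solution $\tv\in\cE$ of \eqref{lim} and a subsequence along which $V_\ee\to(\tv,0,0)$ in $L^p_TL^q(\R^3)$, for all admissible $(p,q)$ and all $T<\infty$.
\end{enumerate}
\end{thm}

\subsection{Convergence of the oscillating part}

We treat the diffusion in \eqref{eqW} as a source term, which is why the ratio $\nu/\nu'$ plays no role. The dyadic blocks $\ddj$ are recalled in Appendix 1, and we write $\lambda=2^j$.

\begin{prop}\label{PropDyadic}
Under \eqref{H}, there is a sequence $(c_j)$ with $\sum c_j^2\le1$ such that for all $j\in\Z$ and $q\in[2,\infty]$,
\begin{equation}
\|\ddj W\|_{L^2L^q}\le Cc_jM(\lambda),\qquad M(\lambda)=\lambda^{3a-1}\min\big(1,\ee\max(\lambda^2,\lambda^{\frac52})\big)^{\frac a2}.
\label{dyadic}
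\end{equation}
\end{prop}

\noindent\textbf{Proof:} The terms $LW$ and $\div(\tth v)$ are bounded in $L^2\dot H^{-1}$. Since $L^{3/2}\hookrightarrow\dot H^{-1/2}$,
$$
\|\div(v\otimes V)\|_{L^2\dot H^{-3/2}}\le C\|v\|_{L^\infty L^2}\|V\|_{L^2L^6}\le CE^2.
$$
Hence, for a suitable sequence $(c_j)$,
\begin{equation}
\|\ddj W\|_{L^2L^2}\le Cc_j\lambda^{-1},\qquad\|\ddj F\|_{L^2L^2}\le Cc_j\max(\lambda,\lambda^{\frac32}).
\label{blocks}
\end{equation}
Bernstein's inequality gives the bound $Cc_j\lambda^{3a-1}$. Next we apply Proposition \ref{PropStri} to \eqref{eqW} on $\R_+$, with $1/\tau=\max(\lambda^2,\lambda^{5/2})$. For this choice $\tau\|\ddj F\|_{L^2L^2}\le Cc_j\lambda^{-1}$, and we get the bound $Cc_j\lambda^{3a-1}(\ee/\tau)^{a/2}$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{ThOsc}:} We start with $p=2$, so that $0<a<\frac13$ and $\gamma=1-3a$. Since $\dot B^0_{q,2}\hookrightarrow L^q$,
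\begin{equation}
\|W\|_{L^2(I;L^q)}^2\le C\sum_j\|\ddj W\|_{L^2(I;L^q)}^2.
\label{LP}
\end{equation}
For $\lambda\ge\ee^{-2/5}$ we have $M(\lambda)=\lambda^{-\gamma}\le\ee^{2\gamma/5}$. On $[1,\ee^{-2/5}]$ the function $M$ is a multiple of a power of $\lambda$. It is therefore bounded by the larger of its two endpoint values, $\ee^{a/2}$ and $\ee^{2\gamma/5}$. For $\lambda\le1$ we have $M(\lambda)=\ee^{a/2}\lambda^{4a-1}$. If $a\ge\frac14$, this is at most $\ee^{a/2}$, and \eqref{main} follows from \eqref{dyadic} and \eqref{LP}.

If $a<\frac14$, then $M(\lambda)\le\ee^{a/2}T^{\frac12-2a}$ for $T^{-1/2}\le\lambda\le1$. For $\lambda<T^{-1/2}$ we use Proposition \ref{PropStri} on $I$ with $\tau=T$. The $L^\infty L^2$ bound and \eqref{blocks} give
$$
\|\ddj W\|_{L^2(I;L^q)}\le C\lambda^{3a}\Big(\frac\ee T\Big)^{\frac a2}\big(T^{\frac12}+T\lambda\big)\le C(\lambda\sqrt T)^{3a}\,\ee^{\frac a2}T^{\frac12-2a}.
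$$
This is a geometric series, so \eqref{main} is proved for $p=2$.

For $p>2$, define $q_1\in]2,6[$ by $\frac12-\frac1{q_1}=\frac{pa}2$. Then \eqref{main} follows from the case $(2,q_1)$ and from H\"older's inequality
$$
\|W\|_{L^p(I;L^q)}\le\|W\|_{L^2(I;L^{q_1})}^{2/p}\|W\|_{L^\infty L^2}^{1-2/p}.
$$

To prove \eqref{besov}, let $\cS(t)=e^{t(L-\ee^{-1}\bP\cB)}$. As in \cite{C1} we split $W=W_1+W_2$, where
\begin{align*}
W_1(t)&=\cS(t)W(0)-\int_0^t\cS(t-t')(v^3\d_3\tth\,e_4)\,dt',\\
W_2(t)&=-\int_0^t\cS(t-t')(\bP-\bP_2)(v\cdot\n V)\,dt'.
\end{align*}
By \eqref{heat}, $v^3\d_3\tth$ is bounded in $L^1L^2$. The term $v\cdot\n V$ is bounded in $L^1L^{3/2}\hookrightarrow L^1\dot H^{-1/2}$. We apply Corollary \ref{CorStri} and Minkowski's inequality with $q=8$, that is $a=\frac38$. For $W_1$ we take $p=\frac43$, so that $4a-\frac2p=0$. For $W_2$ we take $p=1$, so that $4a-\frac2p=-\frac12$. This gives \eqref{besov}. $\blacksquare$

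\begin{rem}\label{RemLin}
Without the term $\div(v\otimes V)$, one can take $\tau=\lambda^{-2}$ at all frequencies. The same proof then gives \eqref{main} with $\ee^{\gamma/2}$ in place of $\ee^{2\gamma/5}$.
\end{rem}

\subsection{Convergence of the stratified part}

We now prove Theorem \ref{ThS}. By the H\"older and Sobolev inequalities,
\begin{equation}
\|f\|_{L^p(I;L^q)}\le\|f\|_{L^2(I;L^2)}^\gamma\|f\|_{L^2L^6}^{3a}\|f\|_{L^\infty L^2}^{1-2/p}\le C\|f\|_{L^2(I;L^2)}^\gamma\|f\|_\cE^{1-\gamma}.
\label{interp}
\end{equation}

\noindent\textbf{Proof of Point 1:} By \eqref{interp} it is enough to treat $p=q=2$. Lemma \ref{LemComm} provides some $s\in[\ee^{1/12},\ee^{1/24}]$ such that
$$
\|R_s\|_{L^1X}\le\frac C{|\log\ee|}.
$$
Bernstein's inequality and \eqref{dyadic} with $q=3$ give
$$
\|w_s\|_{L^2L^\infty}+\|\n w_s\|_{L^2L^3}\le C\ee^{\frac1{12}}\sum_je^{-cs\lambda^2}\max(\lambda^{\frac23},\lambda^{\frac{17}{24}})\le C\ee^{\frac1{12}}s^{-\frac12}\le C\ee^{\frac1{24}}.
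$$
Consequently
$$
\|R_s'\|_{L^1L^2}\le\|w_s\|_{L^2L^\infty}\|\n v\|_{L^2L^2}+\|u\|_{L^2L^6}\|\n w_s\|_{L^2L^3}\le C\ee^{\frac1{24}}.
$$
Finally $\|u_s(0)-\tv_0\|_{L^2}\le\eta_\ee+s^{1/4}\|\tv_0\|_{\dot H^{1/2}}$ and $\|u-u_s\|_{L^2L^2}\le s^{1/2}E$. Any positive power of $\ee$ is $O(1/|\log\ee|)$, so Proposition \ref{PropStab} gives the result. $\blacksquare$

\medskip
\noindent\textbf{Proof of Point 2:} Consider first any sequence of weak solutions $V_n$ satisfying \eqref{H}, with $\ee_n\to0$. By \eqref{equ}, $\d_tu_n$ is bounded in $L^\infty H^{-3}$. By the Ascoli and Aubin--Lions theorems, a subsequence of $(u_n)$ converges to some $\tv\in\cE$ in two senses: weakly in $L^2(\R^3)$, locally uniformly in time, and strongly in $L^2_{loc}(\R_+\times\R^3)$. By Theorem \ref{ThOsc}, $w_n\to0$ in $L^2L^4$. Thus $v_n\otimes v_n^h$, which is bounded in $L^2L^{3/2}$, converges weakly in that space to $(\tv,0)\otimes\tv$. It follows that $\tv$ solves \eqref{lim}, with the weak limit of $u_n(0)$ as initial data.

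Now assume that $u_n(0)\to\tv_0$ strongly in $L^2$, and fix $s,T>0$. We claim that, along the subsequence above, $e^{s\D}(u_n-\tv)\to0$ uniformly on $[0,T]\times\R^3$. If not, after a further extraction,
$$
|e^{s\D}(u_n-\tv)(t_n,x_n)|\ge c>0
$$
for some $t_n\le T$ and $x_n\in\R^3$. The weak convergence forces $|x_n|\to\infty$. Since $e^{s\D}\tv\in C([0,T];H^2)$, we have $e^{s\D}\tv(t_n,x_n)\to0$. The translates $V_n(t,x+x_n)$ are weak solutions, with translated profiles, and satisfy \eqref{H}. Moreover $u_n(0,\cdot+x_n)\rightharpoonup0$. By the first paragraph and Corollary \ref{CorUniq}, a subsequence of $u_n(t,\cdot+x_n)$ tends weakly to zero, uniformly for $t\le T$. Along it $e^{s\D}u_n(t_n,x_n)\to0$, which is a contradiction.

Interpolating with $L^2$, we obtain $e^{s\D}(u_n-\tv)\to0$ in $L^\infty_TL^q$ for all $q>2$. By \eqref{interp}, $\|(1-e^{s\D})(u_n-\tv)\|_{L^p_TL^q}\le Cs^{\gamma/2}$ uniformly in $n$. We conclude by letting $n\to\infty$ and then $s\to0$. $\blacksquare$

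\section{Optimality of the exponents}\label{SecOpt}

In this section $\tth_{0,\ee}=0$. We show that each of the two terms in \eqref{main} is needed.

\begin{thm}\label{ThOpt}
Let $\nu,\nu'>0$. There are $c,C,\ee_0>0$ with the following properties.
\begin{enumerate}
\item For any $\ee\in]0,1]$ and $T\ge1$ there is a divergence-free Schwartz field $V_{0,\ee}$, with $\bP_2V_{0,\ee}=0$ and $\|V_{0,\ee}\|_{L^2}\le1$, such that every corresponding Leray solution satisfies
$$
\|\Dosc(t)\|_{L^q}\ge c\,\ee^{\frac a2}T^{-2a}\qquad\text{for all }t\in[0,T],\ q\in[2,\infty].
$$
For $T=1$, the left-hand side of \eqref{besov} is at least $c\,\ee^{3/16}$.
\item For any $\ee\le\ee_0$ there is an axisymmetric Schwartz field $V_{0,\ee}=\bP_2V_{0,\ee}$, with $\|V_{0,\ee}\|_{L^2}\le C|\log\ee|^{-1/2}$, such that every corresponding axisymmetric Leray solution satisfies
$$
\|\Dosc\|_{L^p([0,1];L^q)}\ge c\,\ee^{\frac{2\gamma}5}|\log\ee|^{-2}\qquad\text{for all admissible }(p,q).
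$$
\end{enumerate}
\end{thm}

In both cases $\eta_\ee\to0$ with $\tv_0=0$. Together with Theorem \ref{ThOsc}, this proves Theorem \ref{Th2}: use Point 1 with $T=1$ if $q\le34/9$, Point 2 if $q>34/9$, and Point 1 with $T\to\infty$ for the last assertion. Note that the data in Point 2 have no oscillating part at all.

\subsection{A wave packet}

We use a Knapp-type example, with the symbol $b$ and the eigenvector $e_+$ from \eqref{eigen}. Let $\chi\ne0$ be smooth and supported in $[1,2]\times[-1,1]^2$. For $\lambda\in]0,1]$ and $\delta=\lambda\sqrt\ee$, define
$$
\widehat\Psi(\xi)=c_\chi(\lambda^3\delta)^{-\frac12}\chi\Big(\frac{\xi_h}\lambda,\frac{\xi_3}{\lambda\delta}\Big)e_+(\xi),
$$
where $c_\chi$ is such that $\|\Psi\|_{L^2}=1$. The functions $\xi\mapsto e_+(\xi_h,\delta\xi_3)$ are smooth on the support of $\chi$, uniformly in $\delta\le1$. Hence
$$
\|\Psi\|_{L^{q'}}\le C(\lambda^3\delta)^{-a},\qquad\|\n\Psi\|_{L^\infty}+\|L\Psi\|_{L^2}\le C\lambda^2.
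$$
On the support of $\widehat\Psi$ we also have $0\le1-b\le\xi_3^2/|\xi|^2\le\ee\lambda^2$.

Take $V_{0,\ee}=\operatorname{Re}\Psi$ and let $y(t)=\langle V(t),\Psi\rangle=\langle W(t),\Psi\rangle$, for the Hermitian product of $L^2$. The spectra of $\Psi$ and $\overline\Psi$ are disjoint, so $y(0)=\frac12$. Since $\cB$ is skew-symmetric and $\bP\cB\Psi=ib(D)\Psi$, equation \eqref{eqV} gives
$$
y'+\frac i\ee y=\frac i\ee\langle V,(1-b(D))\Psi\rangle+\langle V,L\Psi\rangle+\langle v\otimes V,\n\Psi\rangle.
$$
As $\|V(t)\|_{L^2}\le1$, the right-hand side is bounded by $C_1\lambda^2$, for some $C_1=C_1(\nu,\nu')\ge1$. Choose $\lambda=(4C_1T)^{-1/2}$. Then $|y|\ge\frac14$ on $[0,T]$, and H\"older's inequality gives
$$
\|W(t)\|_{L^q}\ge c(\lambda^4\sqrt\ee)^a\ge c'\ee^{\frac a2}T^{-2a}.
$$
The spectrum of $\Psi$ meets a bounded number of dyadic annuli. So for $T=1$, $\int_0^1|y|\,dt$ is at most $C\|\Psi\|_{L^{8/7}}\le C\ee^{-3/16}$ times the norm in \eqref{besov}. This proves Point 1. $\blacksquare$

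\subsection{A concentrated vortex}

The change of unknown
\begin{equation}
V_\ee(t,x)=\frac1{\ee\lambda}V\Big(\frac t\ee,\lambda x\Big),\qquad\mu=\ee\lambda^2,
\label{scaling}
\end{equation}
turns \eqref{eqV} into the following system for $V=(v,\theta)$:
\begin{equation}
\begin{cases}
\d_tv+v\cdot\n v-\mu\nu\D v+\theta e_3=-\n P,\qquad\div v=0,\\
\d_t\theta+v\cdot\n\theta-\mu\nu'\D\theta=v^3.
\end{cases}
\label{resc}
\end{equation}
The inequality \eqref{energy} becomes
\begin{equation}
\|V(t)\|_{L^2}^2+\mu\nu_0\int_0^t\|\n V\|_{L^2}^2dt'\le\|V(0)\|_{L^2}^2.
\label{energymu}
\end{equation}
Let $r=|x_h|$ and $x^\perp=(-x_2,x_1,0)$, and let $B$ be the unit ball. Define
$$
\phi=e^{-\mu\sqrt{1+|x|^2}},\qquad\alpha=\frac\phi{1+r^2\phi},\qquad\bar v=\frac{e^{-x_3^2}}{1+r^2}\,x^\perp.
$$
For a small amplitude $\sigma$ we consider the initial data
\begin{equation}
v_0=\sigma\alpha\,e^{-x_3^2}x^\perp,\qquad\theta_0=0.
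\label{data}
\end{equation}
They are axisymmetric, stratified and in the Schwartz class. The following result, proved in Appendix 2, says that this vortex lasts almost until the viscous time $1/\mu$.

\begin{prop}\label{PropVortex}
There are $\sigma_0\in]0,\frac13]$ and $C$, only depending on $\nu,\nu'$, such that the following holds for $0<\mu\le\sigma\le\sigma_0$. We have $\|v_0\|_{L^2}^2\le C\sigma^2|\log\mu|$, and any axisymmetric weak solution of \eqref{resc}, \eqref{data} satisfying \eqref{energymu} obeys
$$
\|v(t)-\sigma\bar v\|_{L^2(B)}\le C\sigma^2\qquad\text{for }0\le t\le T_*\overset{def}{=}\frac{\sigma^2}{\mu|\log\mu|}.
$$
\end{prop}

\noindent\textbf{Proof of Point 2:} The field $\bar v\cdot\n\bar v=-e^{-2x_3^2}(1+r^2)^{-2}(x_h,0)$ has nonzero curl in $B$. So we can fix a divergence-free $\Phi\in C_c^\infty(B)^3$ with $\int\bar v\otimes\bar v:\n\Phi\,dx=1$. Testing the velocity equation against $\Phi$ and using Proposition \ref{PropVortex}, we get
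\begin{align*}
\int_0^{T_*}\!\!\int\theta\,\Phi^3dxdt&=\int_0^{T_*}\!\!\int\big(v\otimes v:\n\Phi+\mu\nu\,v\cdot\D\Phi\big)dxdt-\Big[\int v\cdot\Phi\,dx\Big]_0^{T_*}\\
&\ge T_*(\sigma^2-C\sigma^3-C\mu\sigma)-C\sigma.
\end{align*}
Fix $\sigma\le\sigma_0$ with $C\sigma\le\frac14$. For small $\mu$ the right-hand side is at least $\frac12\sigma^2T_*$. By H\"older's inequality,
\begin{equation}
\|\theta\|_{L^p([0,T_*];L^q(B))}\ge c\,T_*^{1/p},
\label{lowtheta}
\end{equation}
with $c>0$ independent of $\mu$, $p$ and $q$.

Let $\Lambda=|\log\ee|$ and take $\lambda=(\Lambda/\ee)^{2/5}$ in \eqref{scaling}. Then $\mu=\ee^{1/5}\Lambda^{4/5}\to0$ and $|\log\mu|\sim\Lambda/5$. For small $\ee$ we obtain
$$
\|V_{0,\ee}\|_{L^2}^2=\ee^{-2}\lambda^{-5}\|v_0\|_{L^2}^2\le\frac C\Lambda,\qquad\frac c{\lambda^2\Lambda}\le\ee T_*\le1.
$$
The temperature is the fourth component of $\Dosc$. Hence \eqref{lowtheta} and the identity $\ee^{-1}=\lambda^{5/2}/\Lambda$ give
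$$
\|\Dosc\|_{L^p([0,1];L^q)}\ge\frac c{\ee\lambda}\lambda^{-\frac3q}(\lambda^2\Lambda)^{-\frac1p}=c\,\lambda^{-\gamma}\Lambda^{-1-\frac1p}=c\,\ee^{\frac{2\gamma}5}\Lambda^{-1-\frac1p-\frac{2\gamma}5}.
$$
Since $p\ge2$ and $\gamma<1$, we have $1+\frac1p+\frac{2\gamma}5<2$. $\blacksquare$

\section{Appendix 1: Strichartz estimates}

\subsection{Notations and the linearized system}

The homogeneous Littlewood--Paley block $\ddj$ localizes to $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$, where $\lambda=2^j$. The norm of $\widetilde L^p\dot B^0_{q,2}$ is $(\sum_j\|\ddj f\|_{L^pL^q}^2)^{1/2}$. We use three standard facts from \cite[Chapter 2]{BCD}: Bernstein's inequalities, the bound $\|e^{s\D}\ddj f\|_{L^q}\le Ce^{-cs\lambda^2}\|\ddj f\|_{L^q}$, and the embedding $\dot B^0_{q,2}\hookrightarrow L^q$ for $2\le q<\infty$.

For $\xi_h\ne0$, let
$$
b(\xi)=\frac{|\xi_h|}{|\xi|},\qquad e(\xi)=\Big(-\frac{\xi_3\xi_h}{|\xi||\xi_h|},\frac{|\xi_h|}{|\xi|},0\Big).
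$$
The vectors $e(\xi)$ and $e_4$ form an orthonormal basis of the range of the symbol of $\bP-\bP_2$. At the level of symbols, $\bP\cB e_4=be$ and $\bP\cB e=-be_4$. Thus
\begin{equation}
\bP\cB e_\pm=\pm ib\,e_\pm,\qquad\text{where }e_\pm=\frac{e\pm ie_4}{\sqrt2}.
\label{eigen}
\end{equation}
We denote by $H_\lambda$ the space of $f\in L^2$ with $f=(\bP-\bP_2)f$ and spectrum in the annulus above. On $H_\lambda$,
$$
e^{-t\bP\cB/\ee}=e^{-itb(D)/\ee}\Pi_++e^{itb(D)/\ee}\Pi_-,
$$
where $\Pi_\pm$ are the orthogonal projectors of $L^2$ associated with $e_\pm$.

\subsection{Estimates on time intervals of arbitrary length}

The following dispersive estimate is due to Lee and Takada \cite{LT}. We include a short proof.

\begin{lem}\label{LemDisp}
For $\varphi\in C_c^\infty(]0,\infty[)$, $x\in\R^3$ and $t\ne0$,
$$
\Big|\int_{\R^3}e^{ix\cdot\xi+itb(\xi)}\varphi(|\xi|)\,d\xi\Big|\le C_\varphi|t|^{-\frac12}.
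$$
\end{lem}

\noindent\textbf{Proof:} We may assume $|t|\ge1$. Let $G(y)=\int e^{i\rho y}\varphi(\rho)\rho^2d\rho$, a Schwartz function. In spherical coordinates the integral equals
$$
\int_{\mathbb S^1}\int_{-\pi/2}^{\pi/2}e^{it\cos\beta}\,G(x_h\cdot n\cos\beta+x_3\sin\beta)\cos\beta\,d\beta\,dn.
$$
As a function of $\beta$, the argument of $G$ has at most two intervals of monotonicity. So the amplitude is bounded, and its total variation is at most $2\|G'\|_{L^1}+2\|G\|_{L^\infty}$. We conclude by van der Corput's lemma \cite[Chapter VIII]{St}, with the second derivative of the phase for $|\beta|\le\pi/4$ and the first one elsewhere. $\blacksquare$

\begin{prop}\label{PropStri}
Let $q\in[2,\infty]$ and $\tau>0$, and let $I$ be a possibly unbounded interval of length at least $\tau$. If $f,g\in L^2(I;H_\lambda)$ satisfy $\d_tf+\frac1\ee\bP\cB f=g$, then
$$
\|f\|_{L^2(I;L^q)}\le C\lambda^{3a}\Big(\frac\ee\tau\Big)^{\frac a2}\big(\|f\|_{L^2(I;L^2)}+\tau\|g\|_{L^2(I;L^2)}\big),
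$$
where $C$ is an absolute constant.
\end{prop}

\noindent\textbf{Proof:} Let $\varphi\in C_c^\infty(]0,\infty[)$ be real and equal to $1$ on $[\frac34,\frac83]$. Set $A(t)=e^{\pm itb(D)/\ee}\varphi(|D|/\lambda)$. Lemma \ref{LemDisp}, scaling and interpolation with $L^2$ give
$$
\|A(t)A(t')^*\|_{L^{q'}\to L^q}\le C\lambda^{6a}\ee^a|t-t'|^{-a}.
$$
Let $J$ be an interval with $\tau\le|J|\le2\tau$. Since $a\le\frac12$, we have $\int_J|t-t'|^{-a}dt'\le C\tau^{1-a}$. By Schur's test and the $TT^*$ argument, for all $f_0\in H_\lambda$ and $t_0\in\R$,
\begin{equation}
\|e^{-(t-t_0)\bP\cB/\ee}f_0\|_{L^2(J;L^q)}\le C\lambda^{3a}\Big(\frac\ee\tau\Big)^{\frac a2}\tau^{\frac12}\|f_0\|_{L^2}.
\label{free}
\end{equation}
Choose $t_0\in J$ with $\tau^{1/2}\|f(t_0)\|_{L^2}\le\|f\|_{L^2(J;L^2)}$, and write Duhamel's formula from $t_0$. Since $\|g\|_{L^1(J;L^2)}\le(2\tau)^{1/2}\|g\|_{L^2(J;L^2)}$, Minkowski's inequality and \eqref{free} give the result on $J$. Finally we partition $I$ into such intervals and sum the squares. $\blacksquare$

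\begin{cor}\label{CorStri}
Let $\nu,\nu'>0$, $1\le p\le2$ and $q\in[2,\infty]$. For all $f_0\in H_\lambda$,
$$
\|\cS(t)f_0\|_{L^pL^q}\le C_{\nu,\nu'}\,\ee^{\frac a2}\lambda^{4a-\frac2p}\|f_0\|_{L^2}.
$$
\end{cor}

\noindent\textbf{Proof:} The function $f=\cS(t)f_0$ stays in $H_\lambda$, and the energy identity gives $\|f(t)\|_{L^2}\le e^{-c\lambda^2t}\|f_0\|_{L^2}$. We apply Proposition \ref{PropStri} with $g=Lf$ and $\tau=\lambda^{-2}$ on $J_n=[n\tau,(n+1)\tau]$. This yields
$$
\|f\|_{L^p(J_n;L^q)}\le\lambda^{1-\frac2p}\|f\|_{L^2(J_n;L^q)}\le C\ee^{\frac a2}\lambda^{4a-\frac2p}e^{-cn}\|f_0\|_{L^2},
$$
and we sum over $n\ge0$. $\blacksquare$

\section{Appendix 2: persistence of the vortex}

We prove Proposition \ref{PropVortex}. Throughout, $V=(v,\theta)$ is a solution as in that statement, and $\ell=|\log\mu|\ge1$.

\subsection{Two transported quantities}

Let $\Gamma=x^\perp\cdot v$ be the angular momentum, and set $\zeta=x_3-\theta$ and $\omega=\d_1v^2-\d_2v^1$. By axisymmetry, $\omega=r^{-1}\d_r\Gamma$ for $r>0$. In the sense of distributions,
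\begin{equation}
(\d_t+v\cdot\n)\Gamma=\mu\nu(\D\Gamma-2\omega),\qquad(\d_t+v\cdot\n)\zeta=\mu\nu'\D\zeta.
\label{transport}
\end{equation}
The second equation is a rewriting of the temperature equation. For the first one, test the velocity equation against $\psi x^\perp$ with $\psi$ axisymmetric. This field is horizontal and divergence-free, so the pressure and the buoyancy disappear. Such test functions suffice because every term in the equation is axisymmetric.

We will use the chain rule for \eqref{transport}, so let us justify it. Locally in space and time, $\Gamma$ and $\zeta$ belong to $L^2H^1$ and are weakly continuous in $L^2$, while $v\cdot\n\Gamma$, $v\cdot\n\zeta$ and $\omega$ are integrable. Let $H(t,\Gamma,\zeta)$ be smooth, with bounded first and second derivatives. Mollify \eqref{transport} in space, and multiply by the corresponding derivatives of $H$ at the mollified functions, times a test function of $x$. Integrate the diffusion terms by parts once. Every term then passes to the limit, since the gradients converge in $L^2_{loc}$ and the mollified transport terms converge in $L^1_{loc}$. The resulting identity holds between any two times.

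\begin{lem}\label{LemMax}
For all $t\ge0$, $\|\Gamma(t)\|_{L^\infty}\le\sigma$.
\end{lem}

\noindent\textbf{Proof:} This holds at $t=0$ because $r^2\alpha\le1$. Let $H\ge0$ be smooth and convex, vanishing exactly on $[-\sigma,\sigma]$, with $H'$ and $H''$ bounded. Then
\begin{equation}
H(\Gamma)\le C\min(r|v|,r^2|v|^2).
\label{Hbound}
\end{equation}
For $\psi\in C_c^\infty(\R^3)$ and almost every time, an integration by parts in $r$ gives
$$
-\int H'(\Gamma)\,\omega\,\psi\,dx=\int H(\Gamma)\,\frac{\d_r\psi}r\,dx.
$$
There is no contribution from the axis. Indeed, by \eqref{Hbound}, cutting off the region $r\le\rho$ produces an additional term bounded by $C\rho^{-1}\int_{r\le2\rho}|v||\psi|\,dx\le C_\psi\|v\|_{L^2(r\le2\rho)}$, which tends to zero with $\rho$. For $\psi\ge0$, the chain rule and the convexity of $H$ now give
$$
\int H(\Gamma(t))\psi\,dx\le\int_0^t\!\!\int H(\Gamma)\Big(v\cdot\n\psi+\mu\nu\D\psi+2\mu\nu\frac{\d_r\psi}r\Big)dxdt'.
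$$
Take $\psi=\chi(|x|/R)$, where $\chi\ge0$ is a cut-off function equal to $1$ on $[0,1]$. By \eqref{Hbound}, the right-hand side is at most $C\int_0^t\int_{|x|\ge R}|v|^2dxdt'$. This tends to zero as $R\to\infty$, so $H(\Gamma(t))=0$. $\blacksquare$

\subsection{An almost conserved functional}

From now on the constants only depend on $\nu,\nu'$. Let
$$
g(t,z)=\frac\sigma{\sqrt{1+4\mu\nu t}}\exp\Big(-\frac{z^2}{1+4\mu\nu t}\Big),\qquad\text{so that}\quad\d_tg=\mu\nu\,\d_z^2g.
$$
We write $g'$ and $g''$ for $\d_zg$ and $\d_z^2g$ evaluated at $(t,\zeta)$. They are bounded by $C\sigma$. Define
$$
Y=\Gamma-g(t,\zeta),\qquad\cC(t)=\int Y^2\phi\,dx,\qquad\cF(t)=\|V(t)\|_{L^2}^2+\cC(t).
$$
By Lemma \ref{LemMax}, $|Y|\le2\sigma$. The weight satisfies $0<\phi\le1$ and $|\n\phi|\le\mu\phi$.

\begin{lem}\label{LemF}
If $\sigma_0$ is small enough, then $\cF(t)\le e^{C\mu t}\cF(0)$ for all $t\ge0$.
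\end{lem}

\noindent\textbf{Proof:} We apply the chain rule to $\frac12Y^2$, which is allowed because $\Gamma$ is bounded. The exponential decay of $\phi$ allows us to use it as a test function. Since $\D\zeta=-\D\theta$, we get
\begin{equation}
\cC(t)-\cC(0)=\int_0^t\Big(\int Y^2\,v\cdot\n\phi\,dx+2\mu\cR\Big)dt',
\label{casimir}
\end{equation}
where
$$
\cR=-\nu\int\n\Gamma\cdot\n(Y\phi)-2\nu\int\omega Y\phi-\nu'\int\n\theta\cdot\n(g'Y\phi)-\nu\int g''Y\phi.
$$
In the first integral we substitute $\n\Gamma=\n Y+g'(e_3-\n\theta)$ and use
$$
-\nu\int g'\,\d_3(Y\phi)=\nu\int g''(1-\d_3\theta)Y\phi.
$$
This cancels the last term of $\cR$. Expanding $\n g'=g''(e_3-\n\theta)$ in the third integral, we are left with
\begin{align*}
\cR={}&-\nu\int\n Y\cdot\n(Y\phi)+(\nu-\nu')\int g'\,\n\theta\cdot\n(Y\phi)\\
&+\int\Big(\nu'g''|\n\theta|^2-(\nu+\nu')g''\d_3\theta-2\nu\omega\Big)Y\phi.
\end{align*}
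The bounds on $Y$, $g'$, $g''$ and $\n\phi$, followed by Young's inequality, give
\begin{align*}
\cR&\le\int\Big(-\nu|\n Y|^2+C|\n Y|\big(|Y|+\sigma|\n V|\big)+C\sigma^2|\n V|^2+C|Y||\n V|\Big)\phi\\
&\le\Big(\frac{\nu_0}4+C\sigma^2\Big)\|\n V\|_{L^2}^2+C\cC.
\end{align*}
For small $\sigma_0$ we thus have $2\mu\cR\le\mu\nu_0\|\n V\|_{L^2}^2+C\mu\cC$. Moreover
$$
\Big|\int Y^2\,v\cdot\n\phi\,dx\Big|\le2\sigma\mu\,\cC^{\frac12}\|v\|_{L^2}\le\mu\cF.
$$
Adding \eqref{energymu} to \eqref{casimir} gives $\cF(t)\le\cF(0)+C\mu\int_0^t\cF\,dt'$. We conclude by Gronwall's lemma. $\blacksquare$

\subsection{Conclusion}

For $r>0$ write $v=v_m+v_\varphi x^\perp/r$, with $v_m$ orthogonal to $x^\perp$. Then $\Gamma=rv_\varphi$. Completing the square, and writing $g$ for $g(t,\zeta)$, we find
$$
|v|^2+\phi Y^2=|v_m|^2+(1+r^2\phi)(v_\varphi-r\alpha g)^2+\alpha g^2\ge|v-\alpha gx^\perp|^2+\alpha g^2.
$$
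At $t=0$, both sides equal $\alpha g(0,x_3)^2$ by the choice \eqref{data}. Therefore
\begin{equation}
\begin{gathered}
\cF(0)=\int\alpha\,g(0,x_3)^2dx,\\
\cF(t)\ge\|v-\alpha g(t,\zeta)x^\perp\|_{L^2}^2+\|\theta\|_{L^2}^2+\int\alpha\,g(t,\zeta)^2dx.
\end{gathered}
\label{coercive}
\end{equation}
We have $\alpha\le\min((1+r^2)^{-1},e^{-\mu r})$. Splitting the integral at $r=\mu^{-2}$, we get
\begin{equation}
\sup_{x_3}\int_{\R^2}\alpha\,dx_h\le C\ell,\qquad\text{whereas}\qquad\sup_{x_3}\int_{\R^2}\alpha^2dx_h\le C.
\label{alpha}
\end{equation}
In particular $\|v_0\|_{L^2}^2\le\cF(0)\le C\sigma^2\ell$, which is the first assertion of the proposition.

Let $t\le T_*$, so that $\mu t\le\sigma^2/\ell\le1$. Lemma \ref{LemF} and the first bound in \eqref{alpha} give
$$
\cF(t)-\cF(0)\le C\sigma^2\ell\mu t\le C\sigma^4,\qquad\int\alpha\,|g(0,x_3)^2-g(t,x_3)^2|\,dx\le C\sigma^2\ell\mu t\le C\sigma^4.
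$$
Taylor's formula and the second bound in \eqref{alpha}, which contains no logarithm, give
\begin{align*}
\int\alpha\,|g(t,x_3)^2-g(t,x_3-\theta)^2|\,dx&\le\int\alpha\,|\d_z(g^2)(t,x_3)|\,|\theta|\,dx+C\sigma^2\|\theta\|_{L^2}^2\\
&\le C\sigma^2\|\theta\|_{L^2}+C\sigma^2\|\theta\|_{L^2}^2\le\frac12\|\theta\|_{L^2}^2+C\sigma^4,
\end{align*}
if $\sigma_0$ is small enough. Inserting these three estimates in \eqref{coercive}, we obtain
$$
\|v-\alpha g(t,\zeta)x^\perp\|_{L^2}^2+\frac12\|\theta\|_{L^2}^2\le C\sigma^4.
$$
Finally, on $B$ we have $|\alpha-(1+r^2)^{-1}|\le2\mu$ and $|g(t,\zeta)-\sigma e^{-x_3^2}|\le C\sigma(|\theta|+\mu t)$. Hence
$$
\|v(t)-\sigma\bar v\|_{L^2(B)}\le C\sigma^2+C\sigma\big(\|\theta\|_{L^2}+\mu t+\mu\big)\le C\sigma^2,
$$
which ends the proof of Proposition \ref{PropVortex}. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{A} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, \emph{Dokl. Akad. Nauk SSSR} 162 (1965).

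\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations d'ondes quasilin\'eaires et estimations de Strichartz, \emph{Amer. J. Math.} 121 (1999).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004).

\bibitem{C1} F. Charve, Hidden asymptotics for the weak solutions of the strongly stratified Boussinesq system without rotation, arXiv:2311.11731.

\bibitem{C2} F. Charve, New asymptotics for strong solutions of the strongly stratified Boussinesq system without rotation and for large ill-prepared initial data, arXiv:2402.11967.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical geophysics}, Oxford University Press, 2006.

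\bibitem{CSV} H.-R. Cho, T. G. Shepherd and V. A. Vladimirov, Application of the direct Liapunov method to the problem of symmetric stability in the atmosphere, \emph{J. Atmos. Sci.} 50 (1993).

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{GT} C. Gentil and C. Tabary, Strichartz estimates for geophysical fluid equations using Fourier restriction theory, \emph{C. R. Math.} 362 (2024).

\bibitem{IO} P. Isett and S.-J. Oh, A heat flow approach to Onsager's conjecture for the Euler equations on manifolds, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$, \emph{Int. Math. Res. Not.} (2003).

\bibitem{LT} S. Lee and R. Takada, Dispersive estimates for the stably stratified Boussinesq equations, \emph{Indiana Univ. Math. J.} 66 (2017).

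\bibitem{S} S. Scrobogna, Global existence and convergence of nondimensionalized incompressible Navier--Stokes equations in low Froude number regime, \emph{Discrete Contin. Dyn. Syst.} 40 (2020).

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem{TH} R. Tailleux and B. L. Harris, The generalised buoyancy/inertial forces and available energy of axisymmetric compressible stratified vortex motions, arXiv:1911.10333.

\bibitem{T} R. Takada, Strongly stratified limit for the 3D inviscid Boussinesq equations, \emph{Arch. Ration. Mech. Anal.} 232 (2019).

\bibitem{W} K. Widmayer, Convergence to stratified flow for an inviscid 3D Boussinesq system, \emph{Commun. Math. Sci.} 16 (2018).

\end{thebibliography}

\end{document}
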